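\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathrm E}
\newcommand{\df}{\mathrm d}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp criteria for branching]{Sharp criteria for branching in sub-Finsler Lie groups: strongly convex norms, with and without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
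\keywords{Sub-Finsler Lie groups, branching, normal curves, abnormal curves}

\begin{abstract}
We determine which Lie groups with a left-invariant bracket-generating subbundle admit a strongly convex norm whose normal geodesics branch. They are exactly the non-abelian ones, and on each of them such norms are dense. We then solve the same problem for smooth norms, in terms of the abnormal curves of the subbundle. In particular, normal geodesics of smooth strongly convex norms can branch, which answers a question of Le Donne, Nicolussi Golo, and Paddeu. The least dimension in which this happens is five. In rank at most four, our criterion also decides the branching of arbitrary geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether geodesics branch is a basic question about a metric space, and it matters for optimal transport and for synthetic curvature bounds. We study it in sub-Finsler Lie groups. A \emph{polarized group} $(G,V)$ is a connected Lie group $G$ together with a subspace $V$ of its Lie algebra $\g$ that generates $\g$. Its \emph{rank} is $\dim V$. Each norm on $V$ defines a left-invariant distance on $G$, whose geodesics are normal or abnormal; see Section~\ref{sec:prelim} for the definitions. There is \emph{branching} in a class of curves if two different curves of the class have the same domain and agree on a subinterval. Intervals always have non-empty interior. A norm is called $C^1$, smooth, or analytic if it is so on $V\setminus\{0\}$.

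Le Donne, Nicolussi Golo, and Paddeu proved that if $\{\Ad_{\exp(tY)}X:t\in\R\}$ is unbounded for some $X,Y\in V$, then some strongly convex norm on $V$ has branching of normal geodesics \cite[Theorem~1.1]{LNP}. Their norm is not differentiable. They excluded branching for $C^1$ strongly convex norms when $V=\g$, and they left open whether normal curves of smooth strongly convex norms can branch when $V\neq\g$, see \cite[Section~4]{LNP}. In the Heisenberg group, branching for non-differentiable norms had been used to disprove the measure contraction property \cite{MaR,BMRT}. Normal geodesics can branch in smooth non-homogeneous sub-Riemannian manifolds \cite{MiR}. Abnormal geodesics can branch too \cite{RST,RSS}, even in sub-Riemannian Carnot groups \cite{RSS}, where normal ones cannot.

Our first result replaces the hypothesis on the adjoint map with the optimal one, and it strengthens the conclusion.

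\begin{theorem}\label{thm:A}
Let $(G,V)$ be a polarized group. Some strongly convex norm on $V$ has branching of normal geodesics if and only if $G$ is not abelian.

If $G$ is not abelian, then every norm on $V$ is a limit of strongly convex norms with the following property. There are $Y\in V\setminus\{0\}$, $\tau>0$, and a non-empty open set $U\subseteq G$ such that every geodesic from $1_G$ to a point of $U$ is normal and begins with the segment $\exp([0,\tau]Y)$.
\end{theorem}

We prove Theorem~\ref{thm:A} in Section~\ref{sec:proofA}. It covers all compact non-abelian groups, where the adjoint map is bounded. The norms that it provides violate every measure contraction property, see Remark~\ref{rem:mcp}.

Our second result settles the smooth case. We say that a horizontal curve with control $u$ is \emph{twisted at $t$} if $u$ is differentiable at $t$ and
\begin{equation}\label{eq:twist}
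[u(t),\dot u(t)]\notin\{a\,u(t):a\le0\}.
\end{equation}
It is \emph{twisted} if it is twisted at some time. In solvable groups and in compact groups, an analytic curve is twisted exactly when $[u,\dot u]\not\equiv0$, see Remark~\ref{rem:sign}.

\begin{theorem}\label{thm:B}
For a polarized group $(G,V)$, the following are equivalent.
\begin{itemize}
\item[i.] Some smooth strongly convex norm on $V$ has branching of normal geodesics.
\item[ii.] Some $C^1$ strongly convex norm on $V$ has branching of normal curves.
\item[iii.] There is a twisted analytic abnormal curve.
\end{itemize}
If these conditions hold and $G$ is a Carnot group with first layer $V$, then the norms as in {\rm(i)} are dense among all norms on $V$.
\end{theorem}

We prove Theorem~\ref{thm:B} in Section~\ref{sec:smooth}. Condition (iii) involves no norm. In (i) one cannot replace ``smooth'' with ``analytic'', because normal curves of analytic strongly convex norms are analytic.

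We next consider geodesics that need not be normal. We call a horizontal curve \emph{commutative} if its control takes values in an abelian subspace of $V$. Commutative analytic curves are not twisted.

\begin{theorem}\label{thm:C}
Let $(G,V)$ be a polarized group.
\begin{itemize}
\item[i.] Assume that all analytic abnormal curves are commutative. Then, for every strongly convex norm, abnormal geodesics have constant control. If the norm is also $C^1$, then there is no branching of geodesics.
\item[ii.] If $\dim V\le4$ and no analytic abnormal curve is twisted, then all analytic abnormal curves are commutative.
\end{itemize}
Hence, in rank at most $4$, the conditions of Theorem~\ref{thm:B} hold if and only if some $C^1$ strongly convex norm has branching of geodesics.
\end{theorem}

We prove Theorem~\ref{thm:C} in Section~\ref{sec:abnormal}. We do not know whether its last assertion holds in every rank. It does hold in the following classes, where the criterion becomes explicit.

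\begin{corollary}\label{cor:D}
The conditions of Theorem~\ref{thm:B}
\begin{itemize}
\item[i.] fail whenever $\dim G\le4$, and hold for a polarized group of dimension $5$;
\item[ii.] hold in a Carnot group of step $2$, with $\g=V\oplus V_2$, if and only if for some $\mu\in V_2^*\setminus\{0\}$ the kernel of the form $\mu([\cdot,\cdot])$ on $V$ is not abelian;
\item[iii.] hold in the free Carnot group of rank $r\ge2$ and step $s\ge2$ if and only if $(r,s)\notin\{(2,2),(2,3),(3,2)\}$.
\end{itemize}
In each of these cases in which they fail, no $C^1$ strongly convex norm has branching of geodesics.
\end{corollary}

We prove Corollary~\ref{cor:D} in Section~\ref{sec:examples}.

\subsection{The key idea}
We choose the curve first and the norm afterwards. For a smooth energy $\E$, the normal equation is $\lambda\Ad_\gamma|_V=\df_u\E$. It implies
\[
\lambda\Ad_\gamma u=\|u\|^2,\qquad \lambda\Ad_\gamma[u,\dot u]=\Hess_u\E(\dot u,\dot u).
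\]
So strong convexity forces a normal curve to be twisted wherever $\dot u\ne0$. Locally, this is the only constraint: near a time at which it is twisted, a smooth horizontal curve is, after reparametrization, normal for some smooth strongly convex norm.

For Theorem~\ref{thm:B}, we apply this to a curve that is abnormal in the past and not in the future. Adding the abnormal covector to the normal one then gives a second branch. This last mechanism is due to Mietton and Rizzi \cite{MiR}. For Theorem~\ref{thm:A}, we prescribe a nowhere abnormal curve and then give the norm a small corner at the initial velocity. The use of a corner to keep normal curves on a one-parameter subgroup is taken from \cite{LNP}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and two general lemmas. In Section~\ref{sec:general} we construct norms with a prescribed normal curve and deduce Theorem~\ref{thm:A}. Section~\ref{sec:smooth} treats smooth norms, Section~\ref{sec:abnormal} treats abnormal geodesics, and Section~\ref{sec:examples} contains the examples.

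\section{Preliminaries on sub-Finsler Lie groups}\label{sec:prelim}

In this section, we fix the notation, following \cite{LD,LNP}. Throughout, $(G,V)$ is a polarized group and $\langle\cdot,\cdot\rangle$ is an auxiliary scalar product on $\g$, with norm $|\cdot|$. We write $V^\perp\subseteq\g^*$ for the annihilator of $V$. Constants $C$ may change from line to line.

\subsection{Strongly convex norms}
The \emph{energy} of a norm $\|\cdot\|$ on $V$ is $\E:=\frac12\|\cdot\|^2$, and $\partial_u\E\subseteq V^*$ is its subdifferential at $u$. The norm is \emph{strongly convex} if there is $c>0$ such that
\begin{equation}\label{eq:sc}
\E(v)\ge\E(u)+\eta(v-u)+c|v-u|^2,\qquad\forall u,v\in V,\ \forall\eta\in\partial_u\E.
\end{equation}
Adding two such inequalities gives
\begin{equation}\label{eq:mono}
(\eta-\xi)(u-v)\ge2c|u-v|^2,\qquad\forall\eta\in\partial_u\E,\ \forall\xi\in\partial_v\E.
\end{equation}
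Each $\eta\in V^*$ is then a subgradient at exactly one point, namely $\df_\eta\E^*$, where $\E^*$ is the Fenchel conjugate. The map $\eta\mapsto\df_\eta\E^*$ is $\frac1{2c}$-Lipschitz.

Let $F$ be smooth, positive, even, and $1$-homogeneous on $V\setminus\{0\}$. We have $\Hess(F^2/2)=\df F\otimes\df F+F\Hess F$ and $\Hess_vF(v,\cdot)=0$. Hence $F$ is a strongly convex norm if and only if, for each $v\neq0$, the form $\Hess_vF$ is positive definite on one, and then on every, hyperplane not containing $v$.

Convergence of norms means uniform convergence on compact sets. Smooth strongly convex norms are dense. Indeed, every norm is a limit of norms of the form $(\sum_i\eta_i^{2k})^{1/2k}$ with $\eta_i\in V^*$, and one can add $\epsilon|\cdot|^2$ to the energy.

\subsection{Normal and abnormal curves}
An absolutely continuous curve $\gamma$ in $G$ is \emph{horizontal} if its \emph{control} $u:=\df L_\gamma^{-1}\dot\gamma$ takes values in $V$. Its length is $\int\|u\|$, and $d$ denotes the resulting length distance. A \emph{geodesic} is a length-minimizer with constant speed on a compact interval. Any two points are joined by one. A \emph{line} is a horizontal curve with constant control. For $\lambda\in\g^*$, the curve $p(t):=\lambda\Ad_{\gamma(t)}$ in $\g^*$ solves
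\begin{equation}\label{eq:coad}
\dot p=p\ad_u.
\end{equation}

A horizontal curve is \emph{normal with covector} $\lambda\in\g^*$ if
\begin{equation}\label{eq:normal}
\lambda\Ad_{\gamma(t)}|_V\in\partial_{u(t)}\E\qquad\text{for a.e. }t.
\end{equation}
It is \emph{abnormal with covector} $\mu\in\g^*\setminus\{0\}$ if $\mu\Ad_{\gamma(t)}\in V^\perp$ for all $t$. Both classes are invariant under left translations and affine reparametrizations. Every geodesic is normal or abnormal, and normal curves have constant speed \cite[Theorem~3.2 and Proposition~3.7]{LNP}.

For a strongly convex norm, \eqref{eq:normal} is the locally Lipschitz differential equation $u=\df_{\lambda\Ad_\gamma|_V}\E^*$. So there is exactly one normal curve with a given covector and a given value at a given time, and its control is locally Lipschitz. The next fact is immediate from \eqref{eq:normal}.

\begin{remark}\label{rem:two}
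Let $\gamma$ be normal with covector $\lambda$, and let $\mu\neq0$. If $\gamma$ is abnormal with covector $\mu$, then it is normal with covector $\lambda+\mu$. The converse holds if $\E$ is differentiable at all values of the control.
\end{remark}

Local optimality of normal curves is known, see \cite[Remark~3.6]{LNP}. We need a version that is uniform in the norm.

\begin{lemma}\label{lem:min}
For all $c,R>0$ there is $T_0>0$ with the following property. Let a norm satisfy \eqref{eq:sc}, let $T\le T_0$, and let $\gamma:[0,T]\to G$ be normal with $\gamma(0)=1_G$ and covector $\lambda$, where $|\lambda|\le R$. Then $\gamma$ is the unique geodesic on $[0,T]$ from $1_G$ to $\gamma(T)$.
\end{lemma}

\begin{proof}
Let $T\le1$, and let $\sigma$ be such a geodesic, with control $v$. The control $u$ of $\gamma$ satisfies $\|v\|^2\le\|u\|^2=\lambda(u(0))\le R^2/(2c)$. Since $\E\ge c|\cdot|^2$, we get $|u|,|v|\le R/(2c)$. So both curves stay in a fixed compact set, and the constants below depend on the norm and on $\gamma$ only through $c$ and $R$.

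The curve $z:=\sigma\gamma^{-1}$ is a loop at $1_G$, and $w:=\df L_z^{-1}\dot z$ equals $\Ad_\gamma(v-u)$. Put $\ell:=\int_0^T|w|$. Fix a smooth map $\Psi:G\to\g$ whose differential at $1_G$ is the identity. Then $\frac{\df}{\df t}\Psi(z)=w+O(\ell|w|)$. Since $z$ is closed,
\[
\Big|\int_0^Tw\Big|\le C\ell^2\le CT\int_0^T|v-u|^2.
\]
By \eqref{eq:sc} and \eqref{eq:normal},
\[
0\ge\int_0^T\big(\E(v)-\E(u)\big)\ge\lambda\Big(\int_0^Tw\Big)+c\int_0^T|v-u|^2\ge(c-CT)\int_0^T|v-u|^2.
\]
For $T<c/C$ we conclude that $v=u$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $u_0:[-1,1]\to V$ be smooth. There is a smooth horizontal curve $\gamma:[-1,1]\to G$, with $\gamma(0)=1_G$, whose control equals $u_0$ on $[-1,0]$ and which is abnormal on no subinterval of $[0,1]$.
\end{lemma}

\begin{proof}
For a curve $\gamma$ with control $u$ on $J=[a,b]$, let $A(t):V\to\g$ be the restriction of $\Ad_{\gamma(a)^{-1}\gamma(t)}$, and set
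\begin{equation}\label{eq:gram}
\Delta_J(u):=\det\int_JA(t)A(t)^{\top}\,\df t.
\end{equation}
The curve is abnormal on $J$ if and only if $\Delta_J(u)=0$. By the theory of linear differential equations, $\Delta_J$ is continuous on $L^1(J,V)$ and analytic along affine lines.

The span of the spaces $\Ad_gV$, for $g\in G$, is an ideal containing $V$, so it is $\g$. Finitely many points $g$ suffice to span, and by Chow's theorem some horizontal curve from $1_G$ visits them all. Thus $\Delta_J\not\equiv0$, and by density $\Delta_J$ is non-zero at some smooth control.

Let $\mathcal X$ be the affine Fr\'echet space of smooth controls on $[-1,1]$ that equal $u_0$ on $[-1,0]$. For $J\subseteq(0,1]$, the set $\{u\in\mathcal X:\Delta_J(u)\neq0\}$ is open and non-empty. It is dense by analyticity along affine lines. We conclude by Baire's theorem, letting $J$ range over the intervals with rational endpoints.
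\end{proof}

\section{Branching for strongly convex norms}\label{sec:general}

In this section, we turn twisted curves into normal curves, and then we prove Theorem~\ref{thm:A}. Condition \eqref{eq:twist} says that the segment from $u(t)$ to $[u(t),\dot u(t)]$ misses the origin. Hence it is equivalent to the existence of $p\in\g^*$ with
\begin{equation}\label{eq:twist2}
p(u(t))>0\qquad\text{and}\qquad p([u(t),\dot u(t)])>0.
\end{equation}

\subsection{Prescribing a normal curve}

\begin{proposition}\label{prop:prescribe}
Let $\gamma$ be a smooth horizontal curve defined near $0$, with $\gamma(0)=1_G$ and control $u$, where $u(0)\neq0$. Let $F_0$ be a smooth strongly convex norm, and let $\lambda\in\g^*$ satisfy
\[
\lambda|_V=\df_{u(0)}F_0,\qquad\lambda([u(0),\dot u(0)])>0.
\]
After a smooth increasing reparametrization of $\gamma$ that fixes $0$, there are smooth strongly convex norms, arbitrarily close to $F_0$, for each of which $\gamma$ is normal with covector $\lambda$ and unit speed on some neighborhood of $0$.
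\end{proposition}

\begin{proof}
Put $h(t):=\lambda\Ad_{\gamma(t)}|_V$. Since $h(0)(u(0))=F_0(u(0))>0$, we can reparametrize so that $h(u)\equiv1$ near $0$. This multiplies $u$ and $[u,\dot u]$ by positive factors, so the hypotheses persist. By \eqref{eq:coad} we have $\dot h(u)=0$. Differentiating $h(u)=1$ twice, we get
\begin{equation}\label{eq:h}
h(\dot u)=0,\qquad-h(0)(\ddot u(0))=\dot h(0)(\dot u(0))=\lambda([u(0),\dot u(0)])=:\kappa>0.
\end{equation}
Set $V_0:=\ker h(0)$ and $W:=V_0\cap\ker\dot h(0)$. Then $V=\R u(0)\oplus V_0$ and $V_0=\R\dot u(0)\oplus W$.

We first define the norm near $u(0)$. The map $(\rho,t,w)\mapsto\rho(u(t)+w)$, for $\rho>0$ and small $(t,w)\in\R\times W$, gives coordinates on an open cone around $u(0)$. On this cone we define the $1$-homogeneous function
\[
F_1\big(\rho(u(t)+w)\big):=\rho\big(1+h(t)(w)+|w|^2\big).
\]
At $(1,t,0)$, its partial derivatives in $\rho$, $t$, and $w$ are $1=h(u)$, $0=h(\dot u)$, and $h|_W$. Therefore
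\begin{equation}\label{eq:F1}
F_1(u(t))=1,\qquad\df_{u(t)}F_1=h(t).
\end{equation}
By \eqref{eq:h} and the definition of $W$,
\[
(F_1-h(0))\big(\rho(u(t)+w)\big)=\rho\Big(\frac\kappa2t^2+|w|^2+O(|t|^3+t^2|w|)\Big).
\]
As $u(0)$ is a critical point of $F_1-h(0)$, it follows that $\Hess_{u(0)}F_1$ is positive definite on $V_0$.

We now glue $F_1$ to $F_0$ with a standard logarithmic cut-off. For $x\in V_0$, put $f_i(x):=F_i(u(0)+x)$, where defined. The functions $f_0$ and $f_1$ have the same value and differential at $0$. Near $0$ their Hessians are bounded below by some $\kappa_0>0$. Take a smooth $\beta:\R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For small $\delta>0$, set
\[
\chi(x):=\beta(\delta\log|x|),\qquad f:=f_0+\chi\,(f_1-f_0).
\]
Then $\chi=1$ near $0$, the support of $\chi$ lies in $\{|x|\le e^{-1/\delta}\}$, and $|x||\df\chi|+|x|^2|\Hess\chi|\le C\delta$. On this support,
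\[
\Hess f=(1-\chi)\Hess f_0+\chi\Hess f_1+O(\delta)\ge\kappa_0-C\delta>0.
\]
Define $F(\rho(u(0)+x)):=|\rho|f(x)$ for $\rho\neq0$ and $x\in V_0$, and $F:=F_0$ on $V_0$. This function equals $F_0$ outside a thin double cone around $\R u(0)$. By the Hessian criterion of Section~\ref{sec:prelim}, it is a smooth strongly convex norm, and it tends to $F_0$ as $\delta\to0$. Since $F=F_1$ near $u(0)$, equation \eqref{eq:F1} gives \eqref{eq:normal} for small $|t|$.
\end{proof}

\subsection{Branching in non-abelian groups}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $G$ is abelian, then $\Ad$ is trivial. So normal curves of strongly convex norms are lines, and they do not branch.

Assume that $G$ is not abelian. Then $\dim G\ge2$, and there are $X,Y\in V$ with $Z:=[Y,X]\neq0$. The property in the statement implies branching of normal geodesics. Indeed, the continuous function $d(1_G,\cdot)$ cannot be injective on $U$, and unit-speed geodesics to two points of $U$ at equal distance from $1_G$ branch. So it suffices to approximate a given smooth strongly convex norm $F_0$ by norms with that property.

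\emph{Step 1: a normal curve that is nowhere abnormal.}
If $Z\in V$, we may assume $\df_YF_0(Z)\neq0$. To arrange this, add to the energy a small positive definite quadratic form $Q$ with $\df_YQ(Z)\neq0$. Thus, whether or not $Z\in V$, the covector $\df_YF_0$ extends to some $\lambda\in\g^*$ with $\lambda(Z)\neq0$. Changing the sign of $X$ if needed, we have $\lambda(Z)>0$.

Apply Lemma~\ref{lem:baire} to $u_0(t):=Y+tX$, and then Proposition~\ref{prop:prescribe}. We obtain a smooth strongly convex norm close to $F_0$, with energy $\E$, and a unit-speed normal curve $\gamma:[0,T]\to G$ from $1_G$ with covector $\lambda$. This curve is abnormal on no subinterval. After rescaling $Y$ and the scalar product, its control satisfies $u(0)=Y$, with $\lambda(Y)=|Y|=1$. Since $\dot u(0)\notin\R Y$, we can decrease $T$ so that $u(t)\notin\R Y$ for $t\in(0,T]$. We also take $T\le T_0$, where $T_0$ comes from Lemma~\ref{lem:min} with $R=|\lambda|+1$ and with the constant $c$ of $\E$.

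\emph{Step 2: a small corner.}
For $\epsilon\in(0,1)$, set
\[
\E_\epsilon(v):=\E(v)+\frac\epsilon2\big(|v|+|v-\langle v,Y\rangle Y|\big)^2,\qquad\lambda_\epsilon:=\lambda+\epsilon\langle Y,\cdot\rangle.
\]
The function $\E_\epsilon$ is the energy of a norm, it is smooth outside $\R Y$, and it satisfies \eqref{eq:sc} with the same $c$. Moreover,
\begin{equation}\label{eq:face}
\partial_Y\E_\epsilon=\{(\lambda_\epsilon+\epsilon\langle w,\cdot\rangle)|_V:\ w\in V,\ \langle w,Y\rangle=0,\ |w|\le1\}.
\end{equation}
Let $\gamma_\epsilon:[0,T]\to G$ be the normal curve of $\E_\epsilon$ from $1_G$ with covector $\lambda_\epsilon$. By Lemma~\ref{lem:min}, it is the only geodesic on $[0,T]$ from $1_G$ to $q:=\gamma_\epsilon(T)$.

If $\eta\in\partial_v\E_\epsilon$, then $|\eta-\df_v\E|\le C\epsilon|v|$. Hence $|\df_\eta\E_\epsilon^*-\df_\eta\E^*|\le C\epsilon|\eta|$. By Gronwall's lemma, $\gamma_\epsilon$ and its control converge uniformly to $\gamma$ and $u$ as $\epsilon\to0$. Fix $\epsilon$ so small that, on $[T/2,T]$, the control of $\gamma_\epsilon$ avoids $\R Y$ and the determinant \eqref{eq:gram} does not vanish. Then $\gamma_\epsilon$ is not abnormal. By Remark~\ref{rem:two}, applied on $[T/2,T]$, its only normal covector is $\lambda_\epsilon$. From now on we use the norm with energy $\E_\epsilon$.

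\emph{Step 3: nearby covectors.}
By \eqref{eq:face}, the set $\partial_Y\E_\epsilon$ is a neighborhood of $\lambda_\epsilon|_V$ in the hyperplane $\{\eta:\eta(Y)=1+\epsilon\}$. For $\lambda'$ near $\lambda_\epsilon$, put $\rho:=\lambda'(Y)/(1+\epsilon)$. Then $\rho^{-1}\lambda'\Ad_{\exp(tY)}|_V$ lies in that hyperplane for all $t$. So there are $\tau\in(0,T/2)$ and an open neighborhood $\Lambda$ of $\lambda_\epsilon$ such that, for $\lambda'\in\Lambda$, we have $\rho>1/2$ and
\[
\lambda'\Ad_{\exp(tY)}|_V\in\rho\,\partial_Y\E_\epsilon=\partial_{\rho Y}\E_\epsilon,\qquad\forall t\in[0,\tau].
\]
By uniqueness, the normal curve from $1_G$ with covector $\lambda'\in\Lambda$ equals $\exp(\rho tY)$ for $t\in[0,\tau/\rho]$.

\emph{Step 4: nearby endpoints.}
It remains to show that every geodesic on $[0,T]$ from $1_G$ to a point close enough to $q$ is normal with a covector in $\Lambda$. Otherwise, there are geodesics $\sigma_n$ without this property such that $\sigma_n(0)=1_G$ and $\sigma_n(T)\to q$. By the Arzel\`a--Ascoli theorem and the uniqueness in Step~2, $\sigma_n\to\gamma_\epsilon$ uniformly.

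If infinitely many $\sigma_n$ were abnormal, a limit of their unit covectors would make $\gamma_\epsilon$ abnormal. So for large $n$ the curve $\sigma_n$ is normal, with a covector $\lambda_n\notin\Lambda$. The speeds are bounded, and hence so are the covectors $\lambda_n\Ad_{\sigma_n(t)}|_V$. If $|\lambda_n|\to\infty$ along a subsequence, a limit of $\lambda_n/|\lambda_n|$ would again make $\gamma_\epsilon$ abnormal. Thus a subsequence of $\lambda_n$ converges to some $\lambda'\notin\Lambda$. Passing to the limit in the normal equation, $\gamma_\epsilon$ is normal with covector $\lambda'\neq\lambda_\epsilon$. This contradicts Step~2.
\end{proof}

\begin{remark}\label{rem:mcp}
Take $U$ bounded. For small $t>0$, the points at fraction $t$ of the geodesics from $1_G$ to $U$ lie in $\exp([0,\tau]Y)$, which has Haar measure zero. So these spaces satisfy the condition $\mathrm{MCP}(K,N)$ of \cite{Ohta} for no $K\in\R$ and $N\in(1,\infty)$, even when $V=\g$. For the Heisenberg group, this argument is in \cite{MaR,BMRT}.
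\end{remark}

\section{Branching for smooth norms}\label{sec:smooth}

In this section, we prove Theorem~\ref{thm:B}, after two lemmas. We use the following facts on semialgebraic sets, see \cite{BCR}. Each such set is a finite disjoint union of connected \emph{Nash manifolds}, that is, of semialgebraic analytic submanifolds. Projections of semialgebraic sets are semialgebraic, and semialgebraic surjections have semialgebraic sections. A semialgebraic map on a Nash manifold is analytic on a dense open subset.

\subsection{Analytic solutions and lines}

\begin{lemma}\label{lem:semialg}
Let $A\subseteq\R^n\times\R^n$ be semialgebraic. Assume that a Lipschitz curve $x$ satisfies $(x,\dot x)\in A$ on a set $\Theta$ of positive measure. Then some analytic curve $y$ satisfies $(y,\dot y)\in A$ on an interval.
\end{lemma}

\begin{proof}
Among the semialgebraic sets $S$ for which $\Theta_S:=\Theta\cap x^{-1}(S)$ has positive measure, choose one of least dimension. We may assume that it is a Nash manifold. At each non-isolated point $t$ of $\Theta_S$ we have $\dot x(t)\in T_{x(t)}S$. So the projection of the semialgebraic set $A\cap TS$ to $S$ contains $x(t)$ for almost every $t\in\Theta_S$. By minimality, this projection has the dimension of $S$, and thus it has interior points in $S$. Therefore $A\cap TS$ has an analytic section over a non-empty open subset of $S$. This section is a vector field, and we let $y$ be one of its integral curves.
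\end{proof}

\begin{lemma}\label{lem:line}
For a $C^1$ strongly convex norm, a normal curve that is a line on a subinterval is a line.
\end{lemma}

\begin{proof}
Let $\lambda$ be a covector of the curve, and let $\sigma:\R\to G$ be the line that agrees with it on the subinterval, with control $Y$. The analytic map $t\mapsto\lambda\Ad_{\sigma(t)}|_V$ equals $\df_Y\E$ on an interval, hence everywhere. So $\sigma$ is normal with covector $\lambda$, and we conclude by uniqueness.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (i) implies (ii).

Assume (ii). Let $\gamma$ and $\sigma$ be different normal curves that agree on a compact interval $J$. By uniqueness, their covectors $\lambda$ and $\lambda+\mu$ are different. By Remark~\ref{rem:two}, the curve $\gamma|_J$ is abnormal with covector $\mu$. By Lemma~\ref{lem:line}, its Lipschitz control $u$ is not constant. So $\dot u\neq0$ on a set $\Theta\subseteq J$ of positive measure.

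Put $p:=\lambda\Ad_\gamma$. Apply \eqref{eq:mono} at times $t$ and $t'$, divide by $(t'-t)^2$, and let $t'\to t$. By \eqref{eq:coad}, on $\Theta$ we get
\[
p([u,\dot u])=\dot p(\dot u)\ge2c|\dot u|^2>0.
\]
Also $p(u)=\|u\|^2>0$ there. By \eqref{eq:twist2}, the curve $\gamma$ is twisted at all times in $\Theta$. Thus, with $m:=\mu\Ad_\gamma$, the Lipschitz curve $(m,u)$ in $\g^*\times V$ satisfies on $\Theta$ the semialgebraic conditions
\[
m\in V^\perp\setminus\{0\},\qquad\dot m=m\ad_u,\qquad[u,\dot u]\notin\{au:a\le0\}.
\]
By Lemma~\ref{lem:semialg}, they have an analytic solution $(\tilde m,\tilde u)$ near $0$. Let $\tilde\gamma$ be the curve with control $\tilde u$ and $\tilde\gamma(0)=1_G$. By \eqref{eq:coad} we have $\tilde m=\tilde m(0)\Ad_{\tilde\gamma}$. So $\tilde\gamma$ is analytic, abnormal, and twisted, which proves (iii).

Assume (iii). We may suppose that the given curve is defined on $[-1,1]$, is twisted at $0$, and passes through $1_G$ at that time. Let $\mu$ be its abnormal covector. Lemma~\ref{lem:baire} gives a smooth curve $\gamma$, with control $u$, that agrees with it on $[-1,0]$ and is abnormal on no subinterval of $[0,1]$. This curve is still twisted at $0$. Choose $\lambda$ with $\lambda(u(0))=1$ and $\lambda([u(0),\dot u(0)])>0$. Let $F_0$ be a Euclidean norm on $V$ for which $u(0)$ is a unit vector orthogonal to $\ker\lambda|_V$. Then $\df_{u(0)}F_0=\lambda|_V$.

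By Proposition~\ref{prop:prescribe}, after reparametrization, $\gamma$ is normal with covector $\lambda$ on some interval $[-\delta,\delta]$, for a smooth strongly convex norm. Let $\sigma$ be the normal curve with covector $\lambda+\mu$ and $\sigma(0)=1_G$. By Remark~\ref{rem:two} and uniqueness, $\sigma=\gamma$ on $[-\delta,0]$. By the converse in that remark, the two curves agree on no subinterval of $[0,\delta]$. For small $\delta$, both are geodesics on $[-\delta,\delta]$ by Lemma~\ref{lem:min}. This proves (i).

In a Carnot group, the non-zero vector $[u(0),\dot u(0)]$ is not in $V$. So we can start from any smooth strongly convex norm $F_0$, and extend $\df_{u(0)}F_0$ to a covector $\lambda$ that is positive on this vector. The same argument then gives branching for norms arbitrarily close to $F_0$.
\end{proof}

\begin{remark}\label{rem:sign}
Suppose that an analytic horizontal curve is not twisted and that $[u,\dot u]\not\equiv0$. Then, on some interval, $[u,\dot u]=au$ with $a\neq0$ and $u\neq0$. So $\ad_{\dot u}$ has a non-zero real eigenvalue, which is impossible if $G$ is compact. It is also impossible if $G$ is solvable, because $u$, and hence $\dot u$, would lie in the nilpotent algebra $[\g,\g]$.
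\end{remark}

\section{Abnormal geodesics}\label{sec:abnormal}

In this section, we prove Theorem~\ref{thm:C}. The difficulty is that the hypothesis concerns analytic curves, while the control of an abnormal geodesic is a priori only measurable.

\subsection{Two estimates for geodesics}
Fix a strongly convex norm. Let $s$ be such that brackets of length at most $s$ of elements of $V$ span $\g$. We write $u_I$ for the mean of $u$ on an interval $I$.

\begin{lemma}\label{lem:est}
There is $C>0$ such that the control $u$ of every unit-speed geodesic has the following properties.
\begin{itemize}
\item[a.] Let $I$ have length $r\le1$, and let $\mathfrak a\subseteq V$ be an abelian subspace. If $\dist(u,\mathfrak a)\le\theta$ a.e.\ on $I$, then $\frac1r\int_I|u-u_I|^2\le C(\theta+r)^{1/s}$.
\item[b.] Let $b$ be an interior time and $r_n\downarrow0$. Assume that $u(b+r_n\,\cdot)$ converges in $L^1$ to a constant $v$ on $(-1,0)$ and to a constant $w$ on $(0,1)$. Then $v=w$.
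\end{itemize}
\end{lemma}

\begin{proof}
Let $\F$ be the free Carnot group of step $s$ whose first layer is the normed space $V$, with distance $d_\F$. Let $\End$ and $\End_\F$ be the endpoint maps of $G$ and $\F$ from the identity, for controls on $[0,1]$. For controls $u_1,u_2$ in a fixed bounded subset of $L^\infty$, and for $r\in(0,1]$, we claim that
\begin{equation}\label{eq:lift}
d\big(\End(ru_1),\End(ru_2)\big)\le r\,d_\F\big(\End_\F(u_1),\End_\F(u_2)\big)+Cr^{1+1/s}.
\end{equation}
Let $u_3$ be the control of a geodesic of $\F$ from $\End_\F(u_1)$ to $\End_\F(u_2)$. The concatenation of $u_1$ and $u_3$ has the same endpoint in $\F$ as $u_2$, so it has the same iterated integrals up to order $s$. By the expansion of flows in iterated integrals, $\End(ru_1)\End(ru_3)$ and $\End(ru_2)$ are at Riemannian distance $O(r^{s+1})$. By the Ball--Box Theorem \cite{LD}, on compact sets $d$ is at most a constant times the $s$-th root of a Riemannian distance. This proves \eqref{eq:lift}. The same theorem in $\F$ gives
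\[
d_\F\big(\End_\F(u_1),\End_\F(u_2)\big)\le C\|u_1-u_2\|_{L^1}^{1/s}.
\]

For (a), write $I=[a,a+r]$. Let $u_1:=u(a+r\,\cdot)$, and let $u_2$ be its orthogonal projection to $\mathfrak a$. We may assume $\theta\le\sup|u|$. We have $d(1_G,\End(ru_1))=r$ and $\End(ru_2)=\exp(r\int_0^1u_2)$. So \eqref{eq:lift} yields $1\le\|u_I\|+C(\theta+r)^{1/s}$. Averaging \eqref{eq:sc} with base point $u_I$, we obtain
\[
\frac cr\int_I|u-u_I|^2\le\frac12-\E(u_I)\le1-\|u_I\|,
\]
and (a) follows.

For (b), note that $v$ and $w$ are unit vectors. Apply \eqref{eq:lift} to the zero control and to the rescaled restriction of $u$ to $[b-r_n,b+r_n]$. In the limit, after a dilation, we get $d_\F(1,\exp(v)\exp(w))=2$. This forces $v=w$, by the non-minimality of corners of Hakavuori and Le Donne \cite{HL}. We recall their argument, to show that it applies to our norms.

The case $w=-v$ is clear. For independent $v,w$, we show that $d(1,\exp(v)\exp(w))<2$ in every Carnot group whose first layer is their span, by induction on the step $k$. For $k=1$ this is strict convexity. For $k\ge2$, the inductive hypothesis gives $Z$ in the last layer and $e>0$ with $d(1,\exp(v)\exp(w)\exp(Z))=2-e$. Write $Z=[v,A]+[w,B]$ with $A,B$ in layer $k-1$. For $\epsilon\in(0,1)$, put $g:=\exp(\frac{\epsilon^k}{1-\epsilon}A)$ and $h:=\exp(\frac{\epsilon^k}{1-\epsilon}B)$. Then $\exp(v)\exp(w)$ equals
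\[
\big(g\exp((1-\epsilon)v)g^{-1}\big)\big(\exp(\epsilon v)\exp(\epsilon w)\exp(\epsilon^kZ)\big)\big(h\exp((1-\epsilon)w)h^{-1}\big).
\]
Its distance from the identity is at most $2-e\epsilon+O(\epsilon^{k/(k-1)})$, which is less than $2$ for small $\epsilon$.
\end{proof}

\subsection{Groups with commutative abnormal curves}
We stratify the annihilator, in the spirit of \cite{dPS,BPR}. For a Nash manifold $S\subseteq V^\perp\setminus\{0\}$ and $p\in S$, set
\[
D(p):=\{v\in V:p\ad_v\in T_pS\}.
\]
If $S$ is connected, the points where $\dim D$ is not minimal form a relatively closed semialgebraic subset of smaller dimension. We remove this subset, decompose it into Nash manifolds, and repeat. In this way we partition $V^\perp\setminus\{0\}$ into finitely many Nash manifolds, the \emph{strata}, on each of which $D$ is an analytic vector bundle.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
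Let $\gamma$ be a unit-speed geodesic with control $u$ that is abnormal with covector $\mu$. Put $m:=\mu\Ad_\gamma$.

\emph{Step 1: each $D(p)$ is abelian, and $\gamma$ is a line on every interval on which $m$ stays in one stratum.}
Let $Z_1,\dots,Z_k$ be a local analytic frame of $D$ on a stratum $S$. Consider the control system on $S$
\begin{equation}\label{eq:system}
\dot p=p\ad_{\tilde u},\qquad\tilde u(t)=\sum_ia_i(t)Z_i(p(t)).
\end{equation}
If the $a_i$ are polynomials, then $\tilde u$ is the control of an analytic abnormal curve, so its values commute. Fix $p(0)$ and $v=\tilde u(0)\in D(p(0))$. By varying the $\dot a_i(0)$ we can add any $w\in D(p(0))$ to the derivative of $\tilde u$ at $0$. Hence $[v,w]=0$.

If $m$ stays in $S$ on an interval, then $u\in D(m)$ almost everywhere on it. So locally $(m,u)$ solves \eqref{eq:system} with bounded measurable $a_i$. Approximate the $a_i$ in $L^1$ by polynomials. The corresponding controls $\tilde u$ converge to $u$ in $L^1$, so $\gamma$ is locally commutative. On short intervals $[a,b]$ we then have $\gamma(a)^{-1}\gamma(b)=\exp(\int_a^bu)$, and minimality gives $\|\int_a^bu\|\ge b-a$. By strict convexity, $u$ is constant.

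\emph{Step 2: localization.}
Let $\Sigma$ be the relatively closed set of interior times near which $\gamma$ is not a line. Suppose that $\Sigma\neq\emptyset$. By Lemma~\ref{lem:est}(b), it has no isolated points. The finitely many locally closed sets $\Sigma\cap m^{-1}(S)$ cover $\Sigma$, so one of them has interior points in $\Sigma$. Thus there are a stratum $S$ and an open interval $J$ such that $\Sigma_J:=\Sigma\cap J$ is non-empty and $m(\Sigma_J)\subseteq S$.

Shrinking $J$, we may assume that its length is at most $1$ and that $m(\bar J)$ lies in an open set $O\subseteq\g^*$ with $S\cap O=f^{-1}(0)$, for an analytic submersion $f$ on $O$. Define maps on $O\times V$ by
\[
f_0(p,v):=f(p),\qquad f_{j+1}(p,v):=\df_p\big(f_j(\cdot,v)\big)(p\ad_v).
\]
The Lipschitz map $\varphi:=f\circ m$ on $J$ has derivative $f_1(m,u)$. It vanishes on $\Sigma_J$, so $\dot\varphi=0$ almost everywhere on $\Sigma_J$. For $p\in S\cap O$, the linear map $f_1(p,\cdot)$ has kernel $D(p)$, and its rank does not depend on $p$. Consequently, for $a\in\Sigma_J$ and almost every $t\in J$,
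\begin{equation}\label{eq:dist}
\dist\big(u(t),D(m(a))\big)\le C|f_1(m(a),u(t))|\le C\big(|\dot\varphi(t)|+|t-a|\big).
\end{equation}

We call the components of $J\setminus\Sigma$ \emph{gaps}. A gap is \emph{inner} if both its endpoints are in $\Sigma_J$. On each gap $u$ is constant, so $\dot\varphi$ is Lipschitz there, with a constant independent of the gap. On an inner gap of length $\ell$, Rolle's theorem for each component of $\varphi$ gives $|\dot\varphi|\le C\ell$.

\emph{Step 3: the control is continuous on $J$.}
Let $b\in\Sigma_J$ be an endpoint of a gap on which $u=v$. By symmetry, suppose that the gap is to the left of $b$. Since $b$ is not isolated, there are $r_n\downarrow0$ with $b+r_n\in\Sigma_J$. All gaps in $[b,b+r_n]$ are inner, so $|\dot\varphi|\le Cr_n$ almost everywhere on this interval. By \eqref{eq:dist}, Step~1, and Lemma~\ref{lem:est}(a), a subsequence of $u(b+r_n\,\cdot)$ converges in $L^2(0,1)$ to a constant $w\in D(m(b))$. Lemma~\ref{lem:est}(b) gives $v=w$. Hence $f_1(m(b),v)=0$, that is, $\dot\varphi$ tends to $0$ at $b$ from within the gap.

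It follows that $|\dot\varphi(t)|\le C\dist(t,\Sigma_J)$ for almost every $t\in J$. If an interval $I\subseteq J$ of length $r$ meets $\Sigma$, then \eqref{eq:dist} and Lemma~\ref{lem:est}(a) give
\[
\frac1r\int_I|u-u_I|^2\le Cr^{1/s}.
\]
If $I$ does not meet $\Sigma$, the left-hand side is zero. By Campanato's criterion \cite{Cam}, this bound on all subintervals implies that $u$ is H\"older continuous on $J$, after a change on a null set.

\emph{Step 4: conclusion.}
By Step~1, the set $\Sigma_J$ contains no interval. As it has no isolated points, every neighborhood of one of its points contains an inner gap. We claim that $f_j(m,u)=0$ on $\Sigma_J$ for all $j$. This holds for $j=0$. On a gap, the derivative of $f_j(m,u)$ is $f_{j+1}(m,u)$. So, if the claim holds for $j$, then each component of $f_{j+1}(m,u)$ has a zero in each inner gap. By Step~3, the claim holds for $j+1$.

Every gap has an endpoint $b\in\Sigma_J$, and on the gap $\varphi(t)=f\big(m(b)e^{(t-b)\ad_{u(b)}}\big)$. This function is analytic, and by the claim all its derivatives vanish at $b$. Thus $\varphi\equiv0$, which means that $m(J)\subseteq S$. By Step~1 the curve $\gamma|_J$ is a line, contradicting $\Sigma_J\neq\emptyset$. So abnormal geodesics are lines.

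Finally, let the norm be $C^1$, and let two geodesics with the same domain agree on a subinterval. Each of them is a line or a normal curve. If one is a line, then so is the other by Lemma~\ref{lem:line}, and they are equal. If both are normal, they are equal by Theorem~\ref{thm:B}.
\end{proof}

\subsection{Groups of rank at most four}
For $\mu\in V^\perp$, let $\omega_\mu$ be the skew form $\mu([\cdot,\cdot])$ on $V$. If $\gamma$ is abnormal with covector $\mu$ and $m:=\mu\Ad_\gamma$, then \eqref{eq:coad} gives
\begin{equation}\label{eq:ker}
u(t)\in\ker\omega_{m(t)}\qquad\text{for a.e. }t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $u$ be the control of an analytic abnormal curve. Then $V\neq\g$, so $V$ is not a subalgebra. Let $W$ be the span of the values of $u$, which is the same on every subinterval, and let $k:=\dim W$. We may assume $k\ge2$. Restrict to an interval on which $u,\dot u,\dots,u^{(k-1)}$ is a basis of $W$. By hypothesis, $[u,\dot u]=au$ there, for an analytic function $a$.

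Let $k=2$. If $a(t)\neq0$ for some $t$, then near $t$ the control stays in the one-dimensional space $[W,W]$, which is impossible. So $W$ is abelian.

Let $k=3$. Differentiating twice, we get $[u,\ddot u]=\dot au+a\dot u$ and $[\dot u,\ddot u]+[u,u^{(3)}]\in W$. Hence $W$ is a subalgebra. If $a\equiv0$, then each $u(t)$ is central in $W$, so $W$ is abelian.

Suppose instead that $a\not\equiv0$. Then $[W,W]=W$, so the bracket $\Lambda^2W\to W$ is injective. Since $V$ is not a subalgebra, we have $V=W\oplus\R X$, and there is $\mu\in V^\perp$ that does not vanish on $[W,X]$. In the connected subgroup with Lie algebra $W$, the equation $\mu(\Ad_gX)=0$ defines an analytic surface near $1_G$. All analytic curves in this surface are abnormal with covector $\mu$. Let $v,w$ be a basis of its tangent plane at $1_G$. For a curve in the surface with initial control $v$ at $1_G$, we can add any multiple of $w$ to the initial derivative of the control. Since $[v,w]\neq0$, the bracket in \eqref{eq:twist} then ranges over a whole affine line. So one of these curves is twisted, a contradiction.

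Let $k=4$, so that $W=V$. For $\omega=\omega_\mu$ with $\mu\in V^\perp$, differentiating $\omega(u,\dot u)=0$ gives
\[
\omega(u,\ddot u)=0,\qquad\omega(\dot u,\ddot u)=-\omega(u,u^{(3)}).
\]
The Pfaffian of $\omega$ in our basis is therefore $-\omega(u,u^{(3)})^2$. If it vanishes at one time, then $\omega$ is degenerate and it vanishes at all times. In that case all $u(t)$ lie in $\ker\omega$, so $\omega=0$. It follows that the forms $\omega_\mu$ are the multiples of one symplectic form $\omega$. In particular, $V':=V+[V,V]$ has dimension $5$.

Given $v\in V$, choose $x,y\in V$ with $\omega(x,y)=1$ and $\omega(v,x)=\omega(v,y)=0$. Then $V'=V\oplus\R[x,y]$ and $[v,x],[v,y]\in V$. By the Jacobi identity, $[v,[x,y]]\in V'$. So $[V,V']\subseteq V'$, whence $V'=\g$. Then $\omega_\mu$ is symplectic for all $\mu\in V^\perp\setminus\{0\}$, and \eqref{eq:ker} gives $u=0$, a contradiction.

The last assertion of Theorem~\ref{thm:C} follows from (i), (ii), and Theorem~\ref{thm:B}.
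\end{proof}

\section{Examples}\label{sec:examples}

In this section, we prove Corollary~\ref{cor:D}. In each case we either exhibit a twisted analytic abnormal curve, or show that all analytic abnormal curves are commutative. Theorems~\ref{thm:B} and~\ref{thm:C}(i) then give the assertions. Below, $u$ is the control of a non-constant analytic curve $\gamma$ with $\gamma(0)=1_G$, and $m:=\mu\Ad_\gamma$.

\subsection{Example: low dimensions}
Let $\dim G\le4$, and let $\gamma$ be abnormal with covector $\mu$; see also \cite{BZ}. If $V$ is a hyperplane, then $m$ is proportional to $\mu$. The form $\omega_\mu$ is non-zero and $\dim V\le3$, so its kernel has dimension at most one. By \eqref{eq:ker}, the curve is commutative.

Otherwise $\dim V=2$ and $\dim G=4$. Let $Z$ span $[V,V]$. By \eqref{eq:ker} we have $m(Z)\equiv0$. So $m$ is again proportional to $\mu$, and differentiating gives $\mu([u,Z])=0$. Since $V$ generates $\g$, the functional $\mu([\cdot,Z])$ is non-zero on $V$. So $u$ stays in a one-dimensional subspace.

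For dimension $5$, take the product of the Heisenberg group with the identity component of the affine group of the line. Its Lie algebra has a basis $X,Y,Z,A,B$, with non-trivial brackets $[X,Y]=Z$ and $[A,B]=B$. Let $V$ be the span of $X,Y,A,B$. The curve with control $A+tB$ is abnormal, with covector dual to $Z$. It is twisted at $0$, because $[A,B]\notin\R A$. This proves Corollary~\ref{cor:D}(i).

\subsection{Example: Carnot groups of step two}
Identify $V^\perp$ with $V_2^*$. Since $m|_{V_2}$ is constant, \eqref{eq:coad} shows that $\gamma$ is abnormal with covector $\mu\in V_2^*\setminus\{0\}$ if and only if $u$ takes values in $\ker\omega_\mu$. If all these kernels are abelian, then all abnormal curves are commutative. If one of them contains $v,w$ with $[v,w]\neq0$, then the control $v+tw$ gives a twisted abnormal curve. This proves Corollary~\ref{cor:D}(ii). For instance, the product of two Heisenberg groups has a dense set of smooth strongly convex norms with branching of normal geodesics.

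\subsection{Example: free Carnot groups}
Let $X_1,\dots,X_r$ be the generators, and put $Z:=[X_1,X_2]$. For $(r,s)=(2,2)$ and $(3,2)$, the kernels above have dimension at most one. For $(2,3)$, an abnormal curve has $m(Z)\equiv0$ by \eqref{eq:ker}. So $m$ is a constant non-zero covector of the third layer, and $m([u,Z])=0$ confines $u$ to a one-dimensional subspace.

In the other cases, we show that the twisted curve with control $X_1+tX_2$ is abnormal. Abnormal covectors pull back under the quotient maps that lower the rank or the step. So it suffices to treat $(4,2)$, $(3,3)$, and $(2,4)$.

For $(4,2)$, take $\mu$ dual to $[X_3,X_4]$. For $(3,3)$, take any $\mu\neq0$ that vanishes on $V$ and on all brackets of generators in which $X_3$ occurs at most once. For $(2,4)$, a basis of $\g$ is
\[
X_1,\ X_2,\ Z,\ [X_1,Z],\ [X_2,Z],\ [X_1,[X_1,Z]],\ [X_1,[X_2,Z]],\ [X_2,[X_2,Z]],
\]
and $[X_2,[X_1,Z]]=[X_1,[X_2,Z]]$. Let $\mu$ be $1$ on $[X_2,Z]$, be $-1$ on $[X_1,[X_1,Z]]$, and vanish on the other basis vectors. Then \eqref{eq:coad} gives
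\[
m([X_1,Z])=-t,\qquad m([X_2,Z])=1,\qquad\dot m(Z)=-t+t=0.
\]
Hence $m(Z)\equiv0$, and so $m|_V\equiv0$. This proves Corollary~\ref{cor:D}(iii).

\end{document}
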